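\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Ec}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cab}{Cab}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Topological recursion for superpolynomials]{Topological recursion for colored superpolynomials of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

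\begin{abstract}
We prove that the colored superpolynomials of any torus knot (its refined Chern-Simons, or DAHA, invariants, for all Young diagrams) are computed by a refined topological recursion on the Brini-Eynard-Mari\~no spectral curve. The recursion takes residues at the critical points of the function $X$ and at the points where two variables lie in the same fiber of $X$.

The passage from the curve to the knot is a refinement of the Rosso-Jones formula, in which the sum over roots of unity is replaced by the evaluation of a wave function on geometric progressions of ratio $t/q$. We prove this formula for an arbitrary cabling, so it also covers the superpolynomials of all iterated torus knots.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 2011 Brini, Eynard, and Mari\~no~\cite{BEM} associated a rational spectral curve to the torus knot $T[Q,P]$ and proposed that topological recursion~\cite{EO} on this curve produces all colored HOMFLY-PT polynomials of the knot. The curve reflects the Rosso-Jones formula~\cite{RJ}, which builds a torus knot from the unknot by an Adams operation and a fractional framing $P/Q$. Dunin-Barkowski, Popolitov, Shadrin, and Sleptsov~\cite{DPSS} used this to embed the Ooguri-Vafa partition function in an extended one of Hurwitz type. They proved that its coefficients are quasi-polynomial and conjectured that they satisfy the recursion. The proposal of~\cite{BEM} was established in~\cite{BEO}, and the conjecture of~\cite{DPSS} in~\cite{DKPSS}. Recently Hock and Shadrin~\cite{HS} transferred the recursion to the augmentation curve.

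The colored HOMFLY-PT polynomials of torus knots are the specialization $t=q$ of finer invariants $\mathcal P_\la(A,q,t)$, the colored superpolynomials. These are defined via refined Chern-Simons theory~\cite{AS} or double affine Hecke algebras~\cite{Che2}, see also~\cite{DMMSS,GN}. For the one-box diagram they compute the triply graded knot homology~\cite{Mel}. It is natural to ask whether the same spectral curve governs them. There are two obstacles. For $t\ne q$ a fractional framing does not turn an Adams operation into the operator that creates a torus knot, so the extended partition function has no obvious analog. Also, the refined topological recursion of~\cite{ChE,KO,Osuga,CDO} concerns curves of degree two and is of Jack type, while here the degree is $P+Q$ and the refinement is of Macdonald type.

We answer this question positively. Put $q=e^\hbar$, $t=e^{\beta\hbar}$, and consider the curve
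\[
X=U^Q\Big(\frac{1-AU}{1-A^{-1}U}\Big)^{P},\qquad \La=X^{1/Q}.
\]
We define rational functions $F_{g,n}$ on its powers, $g\in\frac12\Z_{\ge0}$, by two local loop equations for the associated multivariable wave functions. At a critical point of $X$ the wave function has to satisfy a regular Schr\"odinger equation. Where two variables lie in the same fiber of $X$, it has to satisfy a rank one Macdonald equation. These conditions have a unique solution, which is computed by a residue recursion (Theorem~\ref{thm:TR}). For $\beta=1$ it is the usual topological recursion.

The main result of this paper is Theorem~\ref{thm:main}. It states that the generating function of all colored superpolynomials in $n$ variables is the value of the wave function $\Phi_{nQ}$ of this recursion at a special point:
\[
\sum_\la \mathcal P_\la\,\frac{M_\la(z_1,\dots,z_n)}{\langle M_\la,M_\la\rangle}
=\frac{\Phi_{nQ}(\La^*)}{\Phi^{\min}_{nQ}(\La^*)},\qquad
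\La^*_{b,a}=e^{\frac{2\pi i a}{Q}}\Big(z_b\,(t/q)^{a-\frac{Q+1}2}\Big)^{1/Q}.
\]
Here $M_\la$ are the Macdonald polynomials, $1\le b\le n$, $1\le a\le Q$, and $\Phi^{\min}$ is the homogeneous part of lowest degree. For $t=q$ this substitution is the specialization by which the Ooguri-Vafa function is recovered from the extended one in~\cite{DPSS}. Behind this formula is a Rosso-Jones formula for superpolynomials, Theorem~\ref{thm:RJ}. It holds for any cabling, and so applies to the superpolynomials of all iterated torus knots~\cite{CD}, in particular of all algebraic knots.

The functions $F_{g,n}$ are constructed for all $\beta$. The displayed formula is proved for all odd integers $\beta\ge5$. This determines the superpolynomials completely, since they are rational in $q^{1/2}$ and $t^{1/2}$. For iterated torus knots we prove the cabling formula, but not a recursion.

Our main tools are Chalykh's Baker-Akhiezer function~\cite{Cha} and the elliptic Hall algebra~\cite{BS,SV1,SV2}. The operator $D_w$ that we use is a rational slope version of the twisted Baker-Akhiezer function from Chalykh's appendix to~\cite{CE}, whose relation to the elliptic Hall algebra is studied in~\cite{MMP}. Another realization of the twisted Fock module, by vertex operators, is given in~\cite{BG}. The loop equations are modeled on the second order equations for degenerate fields in conformal field theory.

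\subsection{Structure of the paper}

In Section~\ref{sec:prelim} we collect the known facts that we use and define the superpolynomials.

In Section~\ref{sec:curve} we introduce the loop equations, state the main theorems, and derive the residue formula.

In Section~\ref{sec:BA} we construct a difference operator that corrects the fractional framing for $t\neq q$.

In Section~\ref{sec:RJ} we prove the refined Rosso-Jones formula.

In Section~\ref{sec:wave} we show that, applied to the unknot, this construction solves the loop equations.

In Section~\ref{sec:proof} we complete the proofs of the main theorems.

\section{Elliptic Hall algebra preliminaries}\label{sec:prelim}

We write $[x]:=x^{1/2}-x^{-1/2}$ and $\theta:=(t/q)^{1/2}$. Let $\Sym$ be the ring of symmetric functions over $\C(q^{1/2},t^{1/2})$, and $\Sym_N$ its quotient in the variables $u_1,\dots,u_N$. The monic Macdonald polynomials $M_\la$~\cite{Mac} are orthogonal for the scalar product with $\langle1,1\rangle=1$ and $p_k^*=k\frac{[q^k]}{[t^k]}\frac{\p}{\p p_k}$. We put
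\[
\Pi(z):=\exp\sum_{k\ge1}\frac{[t^k]}{k[q^k]}z^kp_k,\qquad\text{so that}\qquad
\langle\Pi(z_1)\cdots\Pi(z_n),f\rangle=f(z_1,\dots,z_n).
\]

Let $T_i$ be the shift $u_i\mapsto qu_i$. The operators $E_i^{(a,b)}:=q^{ab/2}u_i^aT_i^b$ generate the quantum torus $\T$, on which $SL_2(\Z)$ acts by $gE_i^v=E_i^{gv}$. Put $\rho_i:=\frac{N+1}2-i$. We use the following two known theorems, written in a normalization symmetric in $q^{\pm1}$ and $t^{\pm1}$.

\begin{theorem}[\cite{Che1,SV1,SV2}, see also \cite{GN}]\label{thm:DAHA}
The spherical double affine Hecke algebra of $GL_N$ is an algebra of difference operators on symmetric Laurent polynomials. It is generated by elements $\Ec^N_{(a,b)}$, $(a,b)\in\Z^2\setminus0$, of degree $a$ in $u$ and $b$ in $T$, with the following properties.
\begin{enumerate}
\item We have $\Ec^N_{(k,0)}=\sum_iu_i^k$ and
\[
\Ec^N_{(k,\pm1)}=\sum_i\prod_{j\ne i}\frac{[t^{\pm1}u_i/u_j]}{[u_i/u_j]}E_i^{(k,\pm1)},\qquad
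\Ec^N_{(0,k)}M_\la=\sum_i(q^{\la_i}t^{\rho_i})^kM_\la .
\]
\item $SL_2(\Z)$ acts by automorphisms, $g\Ec^N_v=\Ec^N_{gv}$, and the four elements $\Ec^N_{(\pm1,0)}$, $\Ec^N_{(0,\pm1)}$ generate the algebra. Both facts remain true for $t=q^\beta$ with an integer $\beta>1$. (The commutation relations that express $\Ec^N_v$ through these four elements have only $[q^k]$, $[t^k]$, $[\theta^{2k}]$ as denominators.)
\item The matrix of $\Ec^N_v$ in the monomial basis is Laurent polynomial in $q^{1/2},t^{1/2}$. For $t^{1/2}=q^{1/2}$, conjugation by $\prod_{i<j}[u_i/u_j]$ turns $\Ec_v^N$ into $\sum_iE_i^v$.
\item For $a>0$ the operators $t^{-bN/2}\Ec^N_{(a,b)}$ on $\Sym_N$ are induced by one operator $\Ec_{(a,b)}$ on $\Sym$, which raises the degree by $a$.
\end{enumerate}
\end{theorem}

For $a>0$ let $\Ec_{(-a,b)}$ be the adjoint of $\Ec_{(a,b)}$. From now on $P,Q$ are coprime positive integers. We fix integers $Q'>0$ and $P'$ with $PQ'-QP'=1$, and put
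\[
w:=(Q,-P),\qquad w':=(Q',-P'),\qquad h_k:=\Ec_{kw}\quad(k\ne0).
\]
Note that $\det(w,w')=1$.

\begin{theorem}[\cite{BS,SV2}]\label{thm:Fock}
\begin{enumerate}
\item The operators $h_k$, $k>0$, commute. There are operators $e_j$ on $\Sym$, $j\in\Z$, with $e_j=\Ec_{w'+jw}$ for $j\ge0$, such that for $k,l>0$
\begin{equation}\label{eq:rel}
[h_{-k},h_l]=\delta_{kl}\,k\frac{[q^k]}{[t^k]}\,\frac{\theta^{kQ}-\theta^{-kQ}}{\theta^k-\theta^{-k}},
\qquad [h_{-k},e_j]=[q^k]\,\theta^{-kQ}e_{j-k}.
\end{equation}
\item The automorphism $\omega\colon p_k\mapsto(-1)^{k-1}\frac{[q^k]}{[t^k]}p_k$ sends $M_\la(q,t)$ to a multiple of $M_{\la'}(t,q)$. For $a>0$ and $d=\gcd(a,b)$,
\[
\omega\,\Ec_{(a,b)}(q,t)\,\omega^{-1}=(-1)^{a-1}\frac{[q^d]}{[t^d]}\,\Ec_{(a,-b)}(t,q).
\]
\end{enumerate}
\end{theorem}

Relations~\eqref{eq:rel} are defining relations of the elliptic Hall algebra in its Fock representation. They are the same for all primitive directions, except that the central charge along $w$ is $\theta^Q$. To compare normalizations it is therefore enough to take the direction $(1,0)$. There they can be read off from $\Ec_{(k,0)}=p_k$ and from the fact that $\Ec_{(a,1)}$, $a>0$, is the coefficient of $z^a$ in
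\[
\frac{q^{a/2}}{[t]}\exp\Big(\sum_k\frac{1-t^{-k}}kp_kz^k\Big)\exp\Big(\sum_k(q^k-1)z^{-k}\frac{\p}{\p p_k}\Big).
\]
Part (2) is Macdonald's involution combined with the symmetry of the defining relations in $q$ and $t^{-1}$.

\begin{definition}
Let $\gamma_{Q,P}\colon\Sym\to\operatorname{End}(\Sym)$ be the homomorphism $p_k\mapsto\Ec_{(kQ,kP)}$, and let $\ev$ be the evaluation $p_k\mapsto(A^k-A^{-k})/[t^k]$. The \emph{colored superpolynomial} of $T[Q,P]$ and the \emph{refined Ooguri-Vafa function} are
\[
\mathcal P_\la:=\ev\big(\gamma_{Q,P}(M_\la)\cdot1\big),\qquad
Z_{Q,P}:=\sum_\la\mathcal P_\la\frac{M_\la}{\langle M_\la,M_\la\rangle}.
\]
\end{definition}

Up to a monomial factor, $\mathcal P_\la$ is the unreduced superpolynomial of~\cite{AS,Che2}, see~\cite[Sections 2, 3]{GN}. Let $\Cab_{Q,P}$ be the adjoint of the map $f\mapsto\gamma_{Q,P}(f)\cdot1$. It acts on formal series of symmetric functions, and
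\begin{equation}\label{eq:cab}
Z_{Q,P}=\Cab_{Q,P}Z_0,\qquad Z_0:=\exp\sum_{k\ge1}\frac{A^k-A^{-k}}{k[q^k]}p_k .
\end{equation}
Applying several such operators to $Z_0$ gives the generating function of the superpolynomials of an iterated torus knot, as defined in~\cite{CD}.

\section{Refined loop equations on the BEM spectral curve}\label{sec:curve}

\subsection{Spectral curve}

On $\mathbb P^1$ with the coordinate $U$ consider the functions
\[
V:=\frac{1-A^{-1}U}{1-AU},\qquad X:=U^QV^{-P},\qquad Y:=U^{Q'}V^{-P'},
\]
and put $x:=\log X$, $y:=\log Y$. Up to a rescaling of $U$ and the sign of $y$, this is the curve of~\cite{BEM,DPSS}. The form $dx$ has simple poles at the four \emph{punctures} $0,\infty,A,A^{-1}$. We assume that $A\ne0,\pm1$ is such that the two zeros of $dx$, the \emph{critical points}, are simple. The pair $(X,Y)$ embeds the punctured curve in $(\C^*)^2$. The function $\La:=UV^{-P/Q}$ is a local coordinate at $U=0$, and $X=\La^Q$.

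The \emph{collision divisor} $\mathcal C_{ij}\subset(\mathbb P^1)^N$ is the union of the components of $\{X(U_i)=X(U_j)\}$ other than the diagonal. The unstable data are
\[
F_{0,1}:=\int y\,dx,\qquad
F_{0,2}:=\beta\log\frac{U_1^{-1}-U_2^{-1}}{X_1^{-1}-X_2^{-1}},\qquad
F_{\frac12,1}:=\frac{\beta-1}2\log\frac{dx}{d\log U}.
\]
For $2g-2+n>0$, $g\in\frac12\Z_{\geq0}$, we look for symmetric rational functions $F_{g,n}(U_1,\dots,U_n)$ with poles only on the collision divisors and on divisors $U_i=\mathrm{const}$. The correlation differentials are $d_1\cdots d_nF_{g,n}$. For every $N\ge1$ these functions define the \emph{wave function}
\begin{equation}\label{eq:Psi}
\Psi_N:=\exp\sum_{k\ge-1}\hbar^kS_{k,N},\qquad
S_{k,N}:=\sum_{2g-2+n=k}\frac1{n!}\sum_{i_1,\dots,i_n=1}^NF_{g,n}(U_{i_1},\dots,U_{i_n}).
\end{equation}
We often omit $N$. A series in $\hbar$ is called holomorphic if all its coefficients are.

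\begin{definition}
The \emph{refined loop equations} are the following conditions, for all $N$.
\begin{itemize}
\item[(L0)] For $k\ge1$, $S_k$ is a symmetric rational function. Its poles lie on the collision divisors and on the divisors $U_i=p$, where $p$ is a critical point.
\item[(L1)] Near a generic point of $\{U_1=p\}$ we have
\[
\hbar^2\p_{x_1}^2\Psi=\mathsf a\,\hbar\p_{x_1}\Psi+\mathsf b\,\Psi,
\]
where $\mathsf a,\mathsf b$ are power series in $\hbar$, holomorphic in $x_1,U_2,\dots,U_N$.
\item[(L2)] Near a generic point of $\mathcal C_{12}$ use the coordinates $r=x_1-x_2$, $x_1+x_2$, $U_3,\dots,U_N$, with the branches chosen so that $\mathcal C_{12}=\{r=0\}$. Then
\[
(1+\mathsf c)W_++(1-\mathsf c)W_-=\mathsf b,\qquad
W_\pm:=\frac{r\pm\beta\hbar}{r}\,\frac{\Psi(r\pm\hbar)}{\Psi(r)},
\]
where $\mathsf b,\mathsf c$ are holomorphic power series in $\hbar$, even and odd in $r$, respectively.
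\end{itemize}
\end{definition}

The choice of the branch of $y$ does not affect these conditions. The following two theorems are proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:TR}
For every $\beta$ the refined loop equations have a solution $\{F_{g,n}\}$. It is unique up to additive constants, it is polynomial in $\beta$, and it is computed by the recursion~\eqref{eq:rec} below.
\end{theorem}

For an integer $\beta=m+1$ put
\begin{gather*}
\delta(X):=\prod_{i<j}\prod_{s=-m}^m[q^sX_i/X_j],\\
\Phi_N:=\delta(X)\exp\Big(\frac1{Q\hbar}\sum_i\int_0^{U_i}\log V\,dx+\sum_{k\ge0}\hbar^kS_{k,N}\Big).
\end{gather*}
Thus $\Phi_N$ is $\delta(X)\Psi_N$ with the Gaussian factor $\prod_ie^{Q'x_i^2/2Q\hbar}$ removed. For $N=nQ$ define the point $\La^*$ by
\begin{equation}\label{eq:string}
\La^*_{(b-1)Q+a}:=e^{2\pi ia/Q}\,z_b^{1/Q}\,\theta^{(2a-Q-1)/Q},\qquad 1\le b\le n,\quad1\le a\le Q .
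\end{equation}

\begin{theorem}\label{thm:main}
Let $q=e^\hbar$ and $t=q^\beta$, where $\beta\ge5$ is odd. The expansion of $\Phi_N$ at $U=0$ is a monomial times a power series in $\La_1,\dots,\La_N$ over $\C((\hbar))$. Let $\Phi_N^{\min}$ be its homogeneous part of lowest degree. Then for all $n\geq 1$ we have $\Phi^{\min}_{nQ}(\La^*)\ne0$ and
\[
Z_{Q,P}(z_1,\dots,z_n)=\frac{\Phi_{nQ}(\La^*)}{\Phi_{nQ}^{\min}(\La^*)}.
\]
\end{theorem}

\subsection{The residue formula}

A subscript $i$ on a series denotes its coefficient of $\hbar^i$. Near a critical point $p$ let $\sigma$ be the deck transformation of $x$, acting on $U_1$. Put
\[
J:=\hbar\p_{x_1}\log\Psi,\qquad \tilde J:=\sigma^*J+\hbar\p_{x_1}\log(J-\sigma^*J),
\]
and define
\[
\mathsf R_k:=\frac{dx_1}{y-\sigma^*y}\Big(\sum_{i=1}^k\tilde J_iJ_{k+1-i}-\p_{x_1}J_k\Big).
\]
Near a generic point of $\mathcal C_{12}$ we have $W_\pm=\kappa^{\pm1}+O(\hbar)$, where $\kappa^2=Y_1/Y_2\ne1$. The odd part of (L2) gives
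\[
\mathsf c=-\frac{(W_++W_-)^{\mathrm{odd}}}{(W_+-W_-)^{\mathrm{even}}}.
\]
Let $\bar{\mathsf c}$ be the truncation of $\mathsf c$ after $\hbar^k$, let $\bar W_\pm$ be $W_\pm$ with $S_k,S_{k+1},\dots$ set to zero, and define
\[
\mathsf C_k:=-\frac{\big((1+\bar{\mathsf c})\bar W_++(1-\bar{\mathsf c})\bar W_-\big)_{k+1}}{(1+\mathsf c_0)\kappa-(1-\mathsf c_0)\kappa^{-1}}.
\]
Both $\mathsf R_k$ and $\mathsf C_k$ involve only the $S_j$ with $j<k$. Let $\mathsf I_k^{12}$ be a primitive in $r$ of the principal part of $\mathsf C_k$ at $r=0$, and define $\mathsf I_k^{1j}$ in the same way.

\begin{proposition}\label{prop:rec}
Let $k\ge1$. Assume (L0), and assume that (L1) and (L2) hold modulo $\hbar^{k+1}$. They hold modulo $\hbar^{k+2}$ if and only if $d_1S_k-\mathsf R_k$ and $\p_rS_k-\mathsf C_k$ are holomorphic at the generic points of the respective divisors. In this case
\begin{equation}\label{eq:rec}
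\begin{split}
d_1S_k={}&\sum_{p}\Res_{U\to p}\frac{dU_1}{U_1-U}\,\mathsf R_k(U,U_2,\dots)\\
&+\sum_{j=2}^N\ \sum_{\substack{X(U')=X(U_j)\\U'\ne U_j}}\ \Res_{U\to U'}\frac{dU_1}{U_1-U}\,d_U\mathsf I^{1j}_k(U,U_2,\dots).
\end{split}
\end{equation}
In particular, $S_k$ is determined up to an additive constant.
\end{proposition}

\begin{proof}
Equation (L1) reads $J^2+\hbar\p_{x_1}J=\mathsf aJ+\mathsf b$. Subtracting its image under $\sigma$ we get $\mathsf a=J+\tilde J$. So its coefficient of $\hbar^{k+1}$ is
\[
(y-\sigma^*y)J_{k+1}=\sum_{i=1}^k\tilde J_iJ_{k+1-i}-\p_{x_1}J_k+\mathsf a_{k+1}y+\mathsf b_{k+1}.
\]
Since $dy(p)\ne0$, the expression $\mathsf a_{k+1}y+\mathsf b_{k+1}$ is an arbitrary holomorphic germ, and $dx/(y-\sigma^*y)$ is holomorphic and non-zero at $p$. As $J_{k+1}dx_1=d_1S_k$, this gives the first condition.

The function $S_k$ first enters $W_\pm$ at the order $\hbar^{k+1}$, through the term $\pm\kappa^{\pm1}\p_rS_k$. The other new terms of (L2) at this order form $\mathsf b_{k+1}-\mathsf c_{k+1}(\kappa-\kappa^{-1})$. This is an arbitrary holomorphic germ, because $\kappa^2\ne1$. The denominator of $\mathsf C_k$ is invertible, because $\mathsf c_0$ vanishes at $r=0$. This gives the second condition.

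Finally, a rational differential on $\mathbb P^1$ without residues is the sum of its principal parts. This is~\eqref{eq:rec}, and by symmetry it determines $dS_k$.
\end{proof}

For instance, the singular part of $S_1$ along $\mathcal C_{12}$ is $-\frac{\beta(\beta-1)}{2(x_1-x_2)}\cdot\frac{Y_1+Y_2}{Y_1-Y_2}$.

\section{Baker-Akhiezer operators}\label{sec:BA}

In Sections~\ref{sec:BA}--\ref{sec:wave} we have $q=e^\hbar$, $t=q^\beta$, $\beta=m+1$, where $m\ge2$ is even. The field of scalars is $\C((\hbar))$.

\subsection{Chalykh's operator}

Put $\iota(S):=\delta(u)S\delta(u)^{-1}$. This embeds the algebra of Theorem~\ref{thm:DAHA} in the skew field of fractions of $\T$, and
\begin{equation}\label{eq:iota}
\iota(\Ec^N_{(k,\pm1)})=\sum_iB_i^\pm(u)E_i^{(k,\pm1)},\qquad
B_i^\pm(u):=\prod_{j\ne i}\frac{[q^{\mp m}u_i/u_j]}{[u_i/u_j]}.
\end{equation}
For a primitive vector $v=g(1,0)$, $g\in SL_2(\Z)$, put $\iota_v:=g\circ\iota\circ g^{-1}$. By~\eqref{eq:iota}, $\iota$ commutes with the stabilizer of $\pm(1,0)$, so $\iota_v$ depends only on $\pm v$. The same holds for
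\[
\dd_v:=\dd(E^v),\qquad\dd(u):=\prod_{i<j}\prod_{0<|s|\le m}[q^su_i/u_j].
\]

\begin{theorem}[{\cite[Theorems 3.7 and 4.7]{Cha}, see also \cite[Section 3]{CE}}]\label{thm:Cha}
There is a Laurent polynomial $\psi(u,\tau)$ in $2N$ variables with the following properties, where $D:=\psi(u,T)\in\T$ is written with the $u_i$ on the left.
\begin{enumerate}
\item $\psi$ is invariant under simultaneous permutations, under simultaneous inversion of all variables, and under $u\leftrightarrow\tau$. Its exponents in $u$ lie in the convex hull of the permutations of $m\rho$. The coefficient of $u^{m\rho}$ is $\prod_{i<j}\prod_{s=1}^m[q^{-s}\tau_i/\tau_j]$.
\item $(T_i^s-T_j^s)D\in(u_i-u_j)\T$ for $i\ne j$ and $1\le s\le m$.
\item $\iota(\Ec^N_{(0,k)})D=D\sum_iT_i^k$.
\end{enumerate}
\end{theorem}

The next two lemmas are standard consequences of this theorem, cf.~\cite{Cha}.

\begin{lemma}\label{lem:symbol}
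$\psi$ is regular at $\hbar=0$, with the value $\prod_{i<j}[u_i/u_j]^m[\tau_i/\tau_j]^m$.
\end{lemma}

\begin{proof}
Multiply $\psi$ by a power of $\hbar$ so that it has a finite non-zero limit. Put $u_i/u_j=e^r$, keep $u_iu_j$ and the other variables generic, and let $f(r,\hbar)$ be the homogeneous part of lowest degree of the Taylor series of $\psi$. Property (2) gives $\kappa^sf(s,1)=\kappa^{-s}f(-s,1)$ for $s=1,\dots,m$, where $\kappa^2=\tau_i/\tau_j$. For generic $\kappa$ this linear system has no non-zero solution of degree less than $m$, as one sees for $\kappa\to\infty$. So the limit is divisible by $[u_i/u_j]^m$, and by symmetry by $[\tau_i/\tau_j]^m$. The bound on the exponents and the coefficient of $u^{m\rho}$ give the statement.
\end{proof}

Put $\tilde\delta:=\delta(u)\prod_iu_i^{-\beta N/2}$. For half-integers $k_1>\dots>k_N$ put $a_k(u):=\det(u_i^{k_j})$ and $\la_i:=k_i+\beta(i-\frac12)$.

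\begin{lemma}\label{lem:Weyl}
If $\la_1\ge\dots\ge\la_N$, then $Da_k=\prod_{i<j}\prod_{s=1}^m[q^{k_i-k_j-s}]\cdot\tilde\delta M_\la$. Otherwise $Da_k=0$.
\end{lemma}

\begin{proof}
The function $Da_k$ is antisymmetric, so by (2) it vanishes for $u_i=q^su_j$, $|s|\le m$. By (3), the symmetric Laurent polynomial $Da_k/\tilde\delta$ is an eigenfunction of all $\Ec^N_{(0,l)}$ with the eigenvalues $\sum_i(q^{\la_i}t^{\rho_i})^l$. Hence it is zero unless $\la$ is dominant, and in that case it is a multiple of $M_\la$. The factor is the coefficient of $u^{k+m\rho}$.
\end{proof}

For $g\in SL_2(\Z)$ with columns $v,v'$ put $D_{v,\pm v'}:=g(D)$. By (1), this depends only on $\pm v$ and $\pm v'$.

\begin{lemma}\label{lem:intertwine}
We have $\iota_v(S)\,D_{v,v'}\dd_{v'}^{-1}=D_{v,v'}\dd_{v'}^{-1}\,\iota_{v'}(S)$ for all $S$.
\end{lemma}

\begin{proof}
We may take $v=(1,0)$, $v'=(0,1)$, and check the four generators. For $\Ec^N_{(0,\pm1)}$ this is property (3). The anti-automorphism of $\T$ that exchanges $u_i$ and $T_i$ fixes $D$. Applying it to (3) gives $\big(\sum_iu_i^{\pm1}\big)D=D\sum_iu_i^{\pm1}B_i^\pm(T)$. It remains to note that
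\[
\dd(T)\,u_i^{\pm1}B^\pm_i(T)\,\dd(T)^{-1}=B_i^\mp(T)\,u_i^{\pm1},
\]
and that the sum of the right hand sides is $\iota_{(0,1)}(\Ec^N_{(\pm1,0)})$.
\end{proof}

\subsection{Composition along a Farey path}

Let $\det(v,v')=1$. We call $B\in\T$ \emph{left $v$-quasi-invariant} if
\[
(E_i^{sv'}-E_j^{sv'})B\in(E_i^v-E_j^v)\T\qquad\text{for all } i\ne j,\ 1\le s\le m,
\]
and \emph{right $v$-quasi-invariant} if $B(E_i^{sv'}-E_j^{sv'})\in\T(E_i^v-E_j^v)$ for the same $i,j,s$. Both notions depend only on $\pm v$. By Theorem~\ref{thm:Cha}, $D_{v,v'}$ is left $v$-quasi-invariant and right $v'$-quasi-invariant.

\begin{lemma}\label{lem:cancel}
If $B'$ is right and $B$ is left $v$-quasi-invariant, then $B'\dd_v^{-1}B\in\T$.
\end{lemma}

\begin{proof}
Take $v=(1,0)$. The product is a difference operator with rational coefficients, so it suffices to show that it maps every monomial $u^k$ to a Laurent polynomial. Put $f:=Bu^k$ and fix $i<j$. Let $\mathcal O$ be the $\T$-module of rational functions without poles on the hyperplanes $u_i=q^lu_j$, $l\in\Z$.

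On $u_i=u_j$ we have $T_i^sf=T_j^sf$. The polynomials $T_i^s\dd$ and $T_j^s\dd$ vanish there to first order and are exchanged by the transposition $(ij)$. So $T_i^s(f/\dd)$ and $T_j^s(f/\dd)$ have opposite residues on $u_i=u_j$. Therefore
\[
\frac f\dd\equiv\sum_{s=1}^m(T_i^{-s}-T_j^{-s})\frac{f_s}{u_i-u_j}\pmod{\mathcal O}
\]
for some $f_s\in\mathcal O$. Since $B'(T_i^{-s}-T_j^{-s})\in\T(u_i-u_j)$, we get $B'(f/\dd)\in\mathcal O$. This holds for all $i<j$, and no other poles are possible.
\end{proof}

Choose pairwise non-proportional vectors $w_0=(0,1)$, $w_1=(1,0)$, $w_2,\dots,w_\ell=w$ with $\det(w_i,w_{i+1})=\pm1$, that is, a path in the Farey graph. Define
\[
\mathcal K:=D_{w_\ell,w_{\ell-1}}\dd_{w_{\ell-1}}^{-1}\cdots D_{w_2,w_1}\dd_{w_1}^{-1},\qquad D_w:=\mathcal KD .
\]
By Lemma~\ref{lem:intertwine} we have
\begin{equation}\label{eq:K}
\iota_w(S)\,\mathcal K=\mathcal K\,\iota(S).
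\end{equation}
We write $X_i$ for $E_i^w$. At $\hbar=0$ we write $U_i,V_i$ for $E_i^{(1,0)},E_i^{(0,1)}$, in agreement with Section~\ref{sec:curve}.

\begin{proposition}\label{prop:Dw}
\begin{enumerate}
\item $D_w$ lies in $\T$. It is invariant under permutations and left $w$-quasi-invariant.
\item $D_w$ is regular at $\hbar=0$, with the symbol $\prod_{i<j}[X_i/X_j]^m[V_i/V_j]^m$. It has the same Newton polytope as its symbol.
\item Write $D_w$ as a Laurent polynomial in the $E_i^{w'}$ with coefficients on the left. Its lexicographically leading coefficient is a monomial times $\prod_{i<j}\prod_{s=1}^m[q^{-s}X_i/X_j]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $\ell$. Put $v=w_{\ell-1}$, so that $D_w=D_{w,v}\dd_v^{-1}D_v$. This lies in $\T$ by Lemma~\ref{lem:cancel}. Write $(E_i^{sw'}-E_j^{sw'})D_{w,v}=(X_i-X_j)B'$. The module $\T/\T(E_a^v-E_b^v)$ is free over the Laurent polynomials in $X$, so $B'$ is again right $v$-quasi-invariant. Hence $B'\dd_v^{-1}D_v\in\T$, which proves (1).

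The order in $\hbar$, and the degree with respect to any linear function of the exponents, are additive on products in $\T$. The symbol is multiplicative. Each factor $D_{w_{i+1},w_i}$ and $\dd_{w_i}$ has the same Newton polytope as its symbol, by Theorem~\ref{thm:Cha} and Lemma~\ref{lem:symbol}. The product of the symbols telescopes, which proves (2).

For (3), every factor except $D_{w,v}$ involves only directions different from $\pm w$, so its leading term is a single monomial. The leading coefficient of $D_{w,v}$ is given by Theorem~\ref{thm:Cha}(1).
\end{proof}

\section{Rosso-Jones formula for superpolynomials}\label{sec:RJ}

\subsection{The refined fractional framing}

Let $\mathcal G$ be the fractional framing $u^k\mapsto q^{\frac P{2Q}\sum_ik_i^2}\La^k$. Conjugating by $\mathcal G$, we let $\T$ act on functions of $\La$ by
\begin{equation}\label{eq:action}
E_i^{(a,b)}=\exp\Big(a\log\La_i+\big(b+\tfrac{aP}Q\big)\hbar\La_i\p_{\La_i}\Big).
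\end{equation}
Then $X_i=\La_i^Q$, and $E_i^{w'}$ is a constant times $\La_i^{Q'}$ times the shift $\La_i\mapsto q^{1/Q}\La_i$.

The vectors $w_1,\dots,w_\ell$ have non-zero first coordinates. So every factor of $\mathcal K$, and every denominator of $\iota_{w_i}(S)$ for $i\geq1$, has a single monomial as its leading term for the lexicographic order of the exponents of $u$. Hence all these operators act on Laurent series in the domain $u_1\gg\dots\gg u_N$, and $\mathcal K$ shifts the leading exponent by a fixed vector.

\begin{definition}
For $f\in\Sym_N$ put $\Theta(f):=\mathcal G\mathcal K(\tilde\delta f)$.
\end{definition}

By Lemma~\ref{lem:Weyl}, $\Theta(M_\la)$ is a non-zero multiple of $D_wa_k(\La)$, where $k_i=\la_i-\beta(i-\frac12)$. So $\Theta(f)$ is $\prod_i\La_i^{1/2}$ times an antisymmetric Laurent polynomial. The map $\Theta$ shifts the degree by a constant, and the leading exponent of $\Theta(M_\la)$ is $\la$ plus a fixed vector.

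The monomial in $\tilde\delta$ accounts for the factor $t^{-bN/2}$ in Theorem~\ref{thm:DAHA}(4). Therefore~\eqref{eq:K} and~\eqref{eq:iota} give, for $k>0$ and $j\ge0$,
\begin{equation}\label{eq:Theta}
\Theta(h_kf)=p_k(X)\,\Theta(f),\qquad
\Theta(e_jf)=q^{j/2}\sum_iB_i^+(X)X_i^jE_i^{w'}\Theta(f).
\end{equation}

\begin{theorem}\label{thm:RJ}
Let $m\ge4$ be even and $N=nQ$, and let $\La^*$ be the point~\eqref{eq:string}. Then $\Theta(1)(\La^*)\ne0$, and for every formal series $f$ of symmetric functions
\[
(\Cab_{Q,P}f)(z_1,\dots,z_n)=\frac{\Theta(f)(\La^*)}{\Theta(1)(\La^*)}.
\]
\end{theorem}

For $m=0$ we have $\mathcal K=1$, and this identity is the Rosso-Jones formula. To prove the theorem we compare the functionals
\[
\xi(f):=(\Cab_{Q,P}f)(z)=\Big\langle\gamma_{Q,P}\Big(\prod_b\Pi(z_b)\Big)\cdot1,\ f\Big\rangle,\qquad
\epsilon(f):=\Theta(f)(\La^*).
\]

\subsection{Proof of the formula}

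\begin{lemma}\label{lem:rows}
The functional $\xi$ factors through $\Sym_{nQ}$.
\end{lemma}

\begin{proof}
Put $\Pi'(z):=\prod_i(1+zu_i)$ and $f:=\gamma_{Q,-P}(\prod_b\Pi'(z_b))\cdot1$. In any number of variables,~\eqref{eq:Theta} gives
\[
\Theta(f)=\prod_{b,i}(1+z_b\La_i^Q)\,\Theta(1).
\]
Comparing the degrees in $\La_1$ we see that only the $M_\la$ with $\la_1\le nQ$ occur in $f$. This holds for $t=q^{m+1}$ with every even $m\geq2$. The coefficients are rational in $q^{1/2},t^{1/2}$, so it holds for all $q,t$.

By Theorem~\ref{thm:Fock}(2), $\omega$ conjugates $\gamma_{Q,P}(\Pi(z))$ into $\gamma_{Q,-P}(\Pi'((-1)^{Q-1}z))$ with $q$ and $t$ exchanged. Hence only diagrams with at most $nQ$ rows occur in $\gamma_{Q,P}(\prod_b\Pi(z_b))\cdot1$. The remaining $M_\la$ span the kernel of $\Sym\to\Sym_{nQ}$.
\end{proof}

Let $X^*$ be the value of $X$ at $\La^*$. It consists of $n$ progressions $z_b\theta^{1-Q}$, $z_b\theta^{3-Q},\dots,z_b\theta^{Q-1}$ of ratio $\theta^2=q^m$. Let $\mathsf s$ denote the shift of the index $e_j\mapsto e_{j-1}$, and put
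\[
e:=\prod_{b=1}^n(1-t^{1/2}\theta^{-Q}z_b\,\mathsf s)\,e_n .
\]
This is a linear combination of $e_0,\dots,e_n$.

\begin{lemma}\label{lem:system}
Both $\eta=\xi$ and $\eta=\epsilon$ satisfy
\begin{equation}\label{eq:system}
\eta\circ h_k=p_k(X^*)\,\eta\quad(k>0),\qquad\eta\circ e=0 .
\end{equation}
\end{lemma}

\begin{proof}
The adjoint of $\Ec_{(kQ,kP)}$ is $h_{-k}$. So $\xi(f)=\langle1,\Gamma f\rangle$, where
\[
\Gamma=\exp\sum_{k\geq1}\frac{[t^k]}{k[q^k]}p_k(z)h_{-k}.
\]
By~\eqref{eq:rel},
\[
\Gamma h_k\Gamma^{-1}=h_k+p_k(X^*),\qquad
\Gamma e_j\Gamma^{-1}=\prod_b\frac{1-t^{-1/2}\theta^{-Q}z_b\mathsf s}{1-t^{1/2}\theta^{-Q}z_b\mathsf s}\;e_j .
\]
In particular, $\Gamma e\Gamma^{-1}$ is again a combination of $e_0,\dots,e_n$. These operators and the $h_k$ raise the degree, so they are annihilated by $\langle1,\cdot\,\rangle$. This proves~\eqref{eq:system} for $\xi$.

For $\epsilon$ the first relation is immediate from~\eqref{eq:Theta}. For the second one we use
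\[
\Theta(ef)=q^{n/2}\sum_iB_i^+(X)\prod_b(X_i-\theta^{1-Q}z_b)\,E_i^{w'}\Theta(f).
\]
The coordinates of $X^*$ are distinct, so no denominator vanishes there. If $X_i^*$ is the first term of a progression, the product over $b$ vanishes. Otherwise $X_i^*=q^mX_{i-1}^*$, and $B_i^+(X^*)=0$.
\end{proof}

\begin{lemma}\label{lem:unique}
For even $m\ge4$ the functionals on $\Sym_{nQ}$ that satisfy~\eqref{eq:system} form a space of dimension at most one.
\end{lemma}

\begin{proof}
We specialize $q$ to a root of unity at which $t=q$. Let $\mathcal R$ be the local ring of $\C[q^{1/2}]$ at the point $q^{1/2}=e^{2\pi i/m}$. At this point $t^{1/2}=q^{1/2}$ and $q\ne1$. By Theorem~\ref{thm:DAHA}(3), the operators $h_k-p_k(X^*)$ and $e$ act on symmetric polynomials in $N=nQ$ variables over $\mathcal R[z]$. Let $\mathcal N$ be the quotient by their images. It is graded, with $\deg z_b=Q$, and each graded piece is finite over $\mathcal R$. We have to show that its generic rank over $\mathcal R[z]$ is at most one.

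Pass to the residue field. By Theorem~\ref{thm:DAHA}(3) and~\eqref{eq:action}, symmetric polynomials are identified with antisymmetric polynomials in $\La$, so that $h_k$ becomes $p_k(X)$ and $e$ becomes a non-zero multiple of
\[
\sum_i\pi(X_i)\La_i^{Q'}\tau_i,\qquad\pi(X):=\prod_b(X-z_b).
\]
Here $\tau_i$ multiplies $\La_i$ by $q^{1/Q}$. Since $\C[\La]$ is finite over the symmetric polynomials in $X$, the reduction of $\mathcal N$ is finite over $\C[z]$. By Nakayama's lemma in each degree, $\mathcal N$ is finite over $\mathcal R[z]$. By semicontinuity it now suffices to bound the fiber of the reduction at a generic $z\in\C^n$.

Extend a functional on this fiber to an antisymmetric functional $\eta$ on $\C[\La]$. By the first relations, $\eta$ is a distribution supported at finitely many points, where each $X_i$ equals one of the $z_b$. The last relation says that the antisymmetrization of
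\[
\eta_1:=\eta\circ\pi(X_1)\La_1^{Q'}\tau_1
\]
vanishes. The distribution $\eta_1$ is antisymmetric in $\La_2,\dots,\La_N$. On its support $X_1$ is one of the $qz_b$, while every other $X_i$ is one of the $z_b$. So the $N$ terms of its antisymmetrization have disjoint supports, and $\eta_1=0$. Since $\La_1\ne0$ on the support, we get $\eta\circ\pi(X_1)=0$.

Thus $\eta$ is a functional on the $N$-th exterior power of $\C[\La]/(\pi(\La^Q))$. This space has dimension $nQ=N$, so its exterior power is a line.
\end{proof}

\begin{lemma}\label{lem:nonzero}
The functional $\epsilon$ is not zero.
\end{lemma}

\begin{proof}
Write $D_w\La^k=\sum_\nu c_\nu(\La)q^{\nu\cdot k/Q}\La^k$, where $\nu$ is the degree in $E^{w'}$. Then $\epsilon(M_\la)$ is a non-zero multiple of
\[
\sum_{\varsigma\in S_N}\sum_\nu\operatorname{sgn}(\varsigma)\,c_\nu(\La^*)\prod_i\big(\La_i^*q^{\nu_i/Q}\big)^{k_{\varsigma(i)}}.
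\]
For $i\ne j$ the ratio $\La_i^*/\La_j^*$ is not a rational power of $q$. So the terms, as functions of $\la$, are multiples of pairwise distinct characters of the semigroup of partitions with at most $N$ rows. If $\epsilon=0$, then all $c_\nu(\La^*)$ vanish.

By Proposition~\ref{prop:Dw}(3), one of the $c_\nu$ is a monomial times $\prod_{i<j}\prod_{s=1}^m[q^{-s}X_i/X_j]$. It does not vanish at $X^*$, since $X_i^*/X_j^*$ is a negative power of $q$ for $i<j$ in the same progression.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RJ}]
We have $\xi(1)=1$, so Lemmas~\ref{lem:rows}--\ref{lem:unique} give $\epsilon=\epsilon(1)\,\xi$. By Lemma~\ref{lem:nonzero}, $\epsilon(1)\ne0$. Both functionals are homogeneous, so the identity extends to formal series.
\end{proof}

\section{Quantum curve and wave functions}\label{sec:wave}

In this section we show that $\Theta(Z_0)$, which is the refined analog of the extended Ooguri-Vafa function, is the expansion of a solution of the loop equations. The number $N$ is arbitrary. We write $\hat U=E^{(1,0)}$ and $\hat V=E^{(0,1)}$. ``Constant'' means a non-zero element of $\C((\hbar))$.

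\subsection{Reduction to one variable}

Put $k_0:=-\beta(N-\frac12)$ and
\[
\phi(\La):=\sum_{k\in k_0+\Z_{\ge0}}\phi_k\,q^{Pk^2/2Q}\La^k,\qquad
\phi_{k_0}=1,\quad\frac{\phi_{k+1}}{\phi_k}=\frac{[A^2t^{1/2}q^k]}{[t^{N-1/2}q^{k+1}]}.
\]

\begin{lemma}\label{lem:chi}
Up to a constant factor, $\Theta(Z_0)$ is equal to
\begin{equation}\label{eq:chi}
\chi:=D_w\prod_{i<j}[\hat V_i/\hat V_j]\ \phi(\La_1)\cdots\phi(\La_N).
\end{equation}
\end{lemma}

\begin{proof}
By Macdonald's specialization and norm formulas~\cite[VI.6]{Mac},
\[
Z_0=\sum_\la M_\la\prod_{(i,j)\in\la}\frac{[A^2q^{j-1}t^{1-i}]}{[q^{a+1}t^{l}]},
\]
where $a,l$ are the arm and the leg of the box. Put $k_i=\la_i-\beta(i-\frac12)$. Grouping the factors of the denominator by rows gives
\[
\prod_{\square\in\la}[q^{a+1}t^l]=\prod_{i=1}^N\prod_{s=1}^{k_i-k_0}[q^s]\Big/\prod_{i<j}\prod_{s=0}^m[q^{k_i-k_j-s}].
\]
So the coefficient of $M_\la$ is a constant times $\prod_i\phi_{k_i}\prod_{i<j}\prod_{s=0}^m[q^{k_i-k_j-s}]$. By Lemma~\ref{lem:Weyl}, $\tilde\delta Z_0$ is a constant times
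\[
D\sum_{k_1>\dots>k_N\ge k_0}\ \prod_i\phi_{k_i}\prod_{i<j}[q^{k_i-k_j}]\;a_k(u).
\]
Applying $\mathcal G\mathcal K$ we get~\eqref{eq:chi}.
\end{proof}

The recursion for $\phi_k$ is the quantum curve equation $\hat H\phi=0$, where
\[
\hat H:=t^{N-1/2}\hat V-1-q^{1/2}t^{(N-1)/2}A^{-1}\hat U\,(A^2t^{1/2}\hat V-1),
\]
cf.~\cite[Section 10]{DPSS}. Its symbol $H=V-1-U(AV-A^{-1})$ defines our curve.

We let $\T$ act on WKB expressions on the curve by $E^w=X$ and $E^{w'}=e^{\hbar\p_x}$. Near $U=0$ we have $y=\frac{Q'}Qx+\frac1Q\log V$, and this action is~\eqref{eq:action} conjugated by the Gaussian $e^{Q'x^2/2Q\hbar}$. We suppress the Gaussian when we compare WKB expressions with series in $\La$. For $f=\exp(\hbar^{-1}\int J\,dx)$ with $J=y+\sum_{k\ge1}\hbar^kJ_k$ we have
\begin{equation}\label{eq:WKB}
\frac{E^{aw+bw'}f}{f}=q^{ab/2}X^a\exp\Big(\frac1\hbar\int_x^{x+b\hbar}J\,dx\Big).
\end{equation}
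This is $X^aY^b$ times a power series in $\hbar$ whose coefficients are polynomials in $\p_xy$, the $J_k$, and their $x$-derivatives.

\begin{lemma}\label{lem:phi}
Up to a constant factor, $\phi$ is the expansion at $U=0$ of
\[
e^{\frac1\hbar\int y\,dx}\Big(\frac{dx}{dU}\Big)^{-1/2}U^{\frac m2-\beta N}\varrho(U)^{\frac{\beta(N-1)}2}\exp\sum_{k\ge1}\hbar^ks_k ,
\]
where $\varrho(U):=(1-AU)(1-A^{-1}U)$, and the $s_k$ are rational functions with poles only at the critical points.
\end{lemma}

\begin{proof}
We solve $\hat Hf=0$ for $J$, using~\eqref{eq:WKB}. At the order $\hbar^k$ the unknown $J_k$ enters linearly, with the coefficient
\[
\p_yH=(1-A^{-1}U)\frac{dx}{d\log U}.
\]
So the $J_k$ are rational, and regular away from the critical points and the punctures.

\emph{Punctures.} At each puncture two monomials of $H$ have the same order, smaller than that of the other two. Divide the equation by one of them. Then the coefficient of $J_k$ is finite and non-zero. All other terms are regular, since $\p_xy$ is regular and $\p_x$ is a regular vector field that vanishes at the puncture. So $J_k$ is regular there.

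Now evaluate the equation at the puncture. Only the two dominant monomials survive, and the derivatives of $\p_xy$ and of the $J_k$ drop out. We get $\exp(b\sum_{k\geq1}\hbar^kJ_k)=q^c$, where $b\in\{\pm P,\pm Q\}$ and $c$ does not depend on $\hbar$. Hence $J_kdx$ is regular at the punctures for $k\ge2$. Reading off $c$ from $\hat H$, the residues of $J_1dx$ are $k_0$ at $U=0$, $\beta/2$ at $U=\infty$, and $(1+\beta(N-1))/2$ at $U=A^{\pm1}$.

\emph{Critical points.} Let $\mathcal W$ be the usual ring of formal $\hbar$-pseudodifferential operators with symbols holomorphic near $(x(p),y(p))$. It contains the $E^v$ and acts on WKB expressions. By Weierstrass division, every symbol is congruent modulo $H$ to one of the form $\mathsf a(x)y+\mathsf b(x)$. By induction on the order in $\hbar$,
\begin{equation}\label{eq:division}
(\hbar\p_x)^2\equiv\mathsf a\,\hbar\p_x+\mathsf b\pmod{\mathcal W\hat H}
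\end{equation}
with holomorphic $\mathsf a,\mathsf b$. So $f$ satisfies (L1), and as in Proposition~\ref{prop:rec} the series
\[
J+\sigma^*J+\hbar\p_x\log(J-\sigma^*J)
\]
is holomorphic in $x$. It follows that the residue of $J_kdx$ at $p$ is $-\frac12$ for $k=1$, and $0$ for $k\ge2$.

Thus $J_{k+1}dx=ds_k$ for $k\ge1$. The form $J_1dx$ has simple poles, and its residues show that it is the logarithmic derivative of the stated prefactor. The expansion of $f$ at $U=0$ lies in $\La^{k_0}\C((\hbar))[[\La]]$ and is annihilated by $\hat H$, so it is proportional to $\phi$.
\end{proof}

\subsection{The loop equations}

By Lemma~\ref{lem:phi} we can regard $\chi$ as a WKB expression on $(\mathbb P^1)^N$.

\begin{proposition}\label{prop:solution}
The function $\Psi:=\chi\prod_iX_i^{\beta N/2}/\delta(X)$ is, up to a constant factor, of the form $\exp\sum_{k\ge-1}\hbar^kS_k$, where $S_{-1}$ and $S_0$ are those of~\eqref{eq:Psi}. It satisfies (L0), (L1), and (L2).
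\end{proposition}

\begin{proof}
\emph{Leading terms.} By Proposition~\ref{prop:Dw}, the operator in~\eqref{eq:chi} has the symbol
\begin{equation}\label{eq:symb}
\prod_{i<j}[X_i/X_j]^m[V_i/V_j]^\beta,\qquad\text{where}\quad
[V_i/V_j]=\frac{(A-A^{-1})(U_i-U_j)}{\sqrt{\varrho(U_i)\varrho(U_j)}}.
\end{equation}
So, by Lemma~\ref{lem:phi}, the leading term of $\Psi$ is a constant times
\[
e^{S_{-1}/\hbar}\prod_{i<j}\Big(\frac{U_i^{-1}-U_j^{-1}}{X_i^{-1}-X_j^{-1}}\Big)^\beta
\prod_i\Big(\frac{X_i}{U_i}\Big)^{\beta/2}\Big(\frac{dx_i}{d\log U_i}\Big)^{-1/2}=e^{S_{-1}/\hbar+S_0}.
\]

\emph{Condition (L0).} The function $\chi$ is antisymmetric, so $\Psi$ is symmetric. By~\eqref{eq:WKB}, the coefficients of $\chi/\prod_i\phi(\La_i)$ are combinations of monomials in the Newton polytope of~\eqref{eq:symb}. They are multiplied by rational functions with poles only at the critical points. The ratio of such a monomial to~\eqref{eq:symb} is regular at the generic point of every divisor $U_i=\text{puncture}$. Hence the $S_k$, $k\geq1$, are rational, with poles only at the critical points and on $X_i=X_j$.

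Consider a generic point of $X_1=X_2$. There $e^{-S_{-1}/\hbar}\chi$ is holomorphic. Regard $\chi$ as a function of $r=x_1-x_2$, the other coordinates of (L2) being fixed. Since $D_w$ is left $w$-quasi-invariant,
\begin{equation}\label{eq:qi}
\chi(s\hbar)=\chi(-s\hbar),\qquad s=1,\dots,m .
\end{equation}
On the diagonal $U_1=U_2$ the function $\chi$ is also odd in $r$, so it vanishes at $r=s\hbar$ for $|s|\le m$. It is therefore divisible by $\delta(X)$. As $e^{S_0}$ is invertible there, the $S_k$ have no poles on the diagonal.

\emph{Condition (L1).} As a function of $U_1$ near $p$, with the other variables generic, $\Psi=L\phi$. Here $L\in\mathcal W$ depends holomorphically on the other variables, and its symbol does not vanish at $p$. So $L$ is invertible, and $\Psi$ is annihilated by $\hat HL^{-1}$. The symbol of this operator is $H$ times a unit, so the division~\eqref{eq:division} applies to it.

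\emph{Condition (L2).} At a generic point of $\mathcal C_{12}$ the leading coefficient of $\chi$ is $r^m$ times a unit. Put $\check\chi(r):=\chi(-r)$ and
\[
C_{a,b}(r):=\chi(r+a\hbar)\check\chi(r+b\hbar)-\chi(r+b\hbar)\check\chi(r+a\hbar).
\]
We omit the exponential factor, which is common to all $C_{a,b}$ and even in $r$. We have the identity
\begin{equation}\label{eq:Plucker}
C_{0,-1}\,\chi(r+\hbar)+C_{1,0}\,\chi(r-\hbar)=C_{1,-1}\,\chi(r).
\end{equation}
Moreover, $C_{1,0}(r)=C_{0,-1}(-r)$, and $C_{1,-1}$ is even.

By~\eqref{eq:qi}, $C_{a,b}$ vanishes at $r=s\hbar$ whenever $|s+a|\le m$ and $|s+b|\le m$. Put $\varpi:=\prod_{|s|<m}(r-s\hbar)$, which is odd in $r$. Then
\[
C_{0,-1}=\varpi\,(r-m\hbar)\,\alpha(r),\quad
C_{1,0}=\varpi\,(r+m\hbar)\,\alpha(-r),\quad
C_{1,-1}=\varpi\,r\,\alpha'(r),
\]
with holomorphic $\alpha,\alpha'$, and $\alpha'$ is even. Since $\kappa^2\neq1$, the leading coefficient of $C_{0,-1}$ is $r^{2m}$ times a unit, so $\alpha$ is invertible.

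Finally, $\chi=\Psi\cdot\prod_{|s|\le m}(r+s\hbar)\cdot\upsilon(r)$, where $\upsilon$ is even, holomorphic, and invertible. With $\tilde\alpha(r):=\alpha(r)\upsilon(r+\hbar)$, Equation~\eqref{eq:Plucker} becomes
\[
\tilde\alpha(r)W_++\tilde\alpha(-r)W_-=\alpha'\upsilon .
\]
Dividing by the even part of $\tilde\alpha$ we obtain (L2).
\end{proof}

\begin{remark}
For $m=0$ the same construction works with $D_w=1$, and (L2) reduces to the absence of poles of $S_k$, $k\geq 1$, on the collision divisors. Then $\chi$ is a Vandermonde determinant times the extended Ooguri-Vafa function of~\cite{DPSS} in $N$ variables. So, by~\cite{DKPSS}, for $\beta=1$ the stable differentials $d_1\cdots d_nF_{g,n}$ are those of the usual topological recursion, up to normalization conventions.
\end{remark}

\section{Proof of topological recursion}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:TR}]
\emph{Existence for fixed $N$ and all $\beta$.} Equations (L1) and (L2) hold modulo $\hbar^2$ for every $\beta$. Indeed, $d_1S_0$ has a simple pole with residue $-\frac12$ at the critical points, and $S_0+\beta\log r$ is holomorphic at the generic points of $\mathcal C_{12}$.

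Suppose that $S_1,\dots,S_{k-1}$ are polynomial in $\beta$, satisfy (L0), and solve the equations modulo $\hbar^{k+1}$. By Proposition~\ref{prop:rec}, for odd $\beta\ge3$ they agree up to additive constants with the solution of Proposition~\ref{prop:solution}. The germs $\mathsf R_k$ and $\mathsf C_k$ are polynomial in $\beta$, of degree at most $d$, say. Take the $k$-th terms of the solutions of Proposition~\ref{prop:solution} for $d+1$ odd values of $\beta$, and let $S_k$ be their Lagrange interpolation. It satisfies (L0). The polar parts of $d_1S_k-\mathsf R_k$ and $\p_rS_k-\mathsf C_k$ are polynomials in $\beta$ of degree at most $d$ with $d+1$ zeros, so they vanish. By Proposition~\ref{prop:rec} the equations hold modulo $\hbar^{k+2}$, and $S_k$ is unique up to an additive constant.

\emph{The genus expansion.} It remains to show that the functions $S_{k,N}$ have the form~\eqref{eq:Psi}. By M\"obius inversion there are unique symmetric functions $S^\circ_{k,n}$ such that
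\[
S_{k,N}=\sum_{\emptyset\ne I\subset\{1,\dots,N\}}S^\circ_{k,|I|}(U_I)\qquad\text{for all }N.
\]
We claim that $S^\circ_{k,n}$ is constant for $n>k+2$. This is true for $k=-1,0$, and we argue by induction on $k$.

In the discussion of $\mathsf R_k$ we call $U_2,\dots,U_N$ spectators, and in that of $\mathsf C_k$ we call $U_3,\dots,U_N$ spectators. An expression has \emph{width} at most $d$ if it is a sum, over the sets of at most $d$ spectators, of terms that involve no other spectators and do not depend on $N$. Widths add under multiplication.

By induction, $J_i$ and $\tilde J_i$ have width at most $i$ for $i\le k$. So $\mathsf R_k$ has width at most $k+1$. In the same way $\mathsf c_i$ and the coefficient of $\hbar^i$ in $\log\bar W_\pm$ have width at most $i$. A term of the latter can be singular at $r=0$ only if it comes from the factor $(r\pm\beta\hbar)/r$, or from some $S^\circ_{j,|I|}(U_I)$ with $1,2\in I$ and $j\le i-1$. Such a term has width at most $i-1$. As $\bar{\mathsf c}$ is holomorphic, the principal part of $\mathsf C_k$ has width at most $k$.

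By~\eqref{eq:rec}, every term of $d_1S_k$ therefore involves at most $k+1$ variables besides $U_1$. So $d_1S^\circ_{k,n}=0$ for $n>k+2$, and the claim follows by symmetry.

We fix the additive constants so that $S^\circ_{k,n}=0$ for $n>k+2$. Then~\eqref{eq:Psi} is equivalent to
\[
S^\circ_{k,n}(U_1,\dots,U_n)=\sum_{\substack{l_1,\dots,l_n\ge1\\ l=\sum l_i\le k+2}}\frac{1}{l_1!\cdots l_n!}\,
F_{\frac{k+2-l}2,\,l}(\underbrace{U_1,\dots,U_1}_{l_1},\dots,\underbrace{U_n,\dots,U_n}_{l_n}).
\]
This triangular system determines the $F_{g,n}$ with $2g-2+n=k$, by descending induction starting from $n=k+2$. The restrictions to diagonals are well defined and keep the allowed form of the poles, since $\mathcal C_{12}\subset(\mathbb P^1)^2$ meets the diagonal in finitely many points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By uniqueness, the wave function $\Psi_N$ of Theorem~\ref{thm:TR} is that of Proposition~\ref{prop:solution}, up to a constant factor. By Lemmas~\ref{lem:chi} and~\ref{lem:phi}, the expansion of $\Phi_N$ at $U=0$ is therefore a constant times $\prod_iX_i^{\beta N/2}\,\Theta(Z_0)$. Its part of lowest degree is the same constant times $\prod_iX_i^{\beta N/2}\,\Theta(1)$. For $N=nQ$, Theorem~\ref{thm:RJ} and Equation~\eqref{eq:cab} give
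\[
\frac{\Phi_{nQ}(\La^*)}{\Phi^{\min}_{nQ}(\La^*)}=\frac{\Theta(Z_0)(\La^*)}{\Theta(1)(\La^*)}=Z_{Q,P}(z_1,\dots,z_n).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M.~Aganagic, S.~Shakirov, \emph{Knot homology and refined Chern-Simons index}, Comm. Math. Phys. 333 (2015).

\bibitem{BG} M.~Bershtein, R.~Gonin, \emph{Twisted Fock module of toroidal algebra via DAHA and vertex operators}, preprint (2021).

\bibitem{BEO} G.~Borot, B.~Eynard, N.~Orantin, \emph{Abstract loop equations, topological recursion and new applications}, Commun. Number Theory Phys. 9 (2015).

\bibitem{BEM} A.~Brini, B.~Eynard, M.~Mari\~no, \emph{Torus knots and mirror symmetry}, arXiv:1105.2012.

\bibitem{BS} I.~Burban, O.~Schiffmann, \emph{On the Hall algebra of an elliptic curve, I}, Duke Math. J. 161 (2012).

\bibitem{Cha} O.~Chalykh, \emph{Macdonald polynomials and algebraic integrability}, Adv. Math. 166 (2002).

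\bibitem{CE} O.~Chalykh, P.~Etingof, \emph{Orthogonality relations and Cherednik identities for multivariable Baker-Akhiezer functions}, arXiv:1111.0515.

\bibitem{ChE} L.~Chekhov, B.~Eynard, \emph{Matrix eigenvalue model: Feynman graph technique for all genera}, J. High Energy Phys. (2006), no.~12.

\bibitem{Che1} I.~Cherednik, \emph{Double affine Hecke algebras}, Cambridge University Press, 2005.

\bibitem{Che2} I.~Cherednik, \emph{Jones polynomials of torus knots via DAHA}, Int. Math. Res. Not. (2013).

\bibitem{CD} I.~Cherednik, I.~Danilenko, \emph{DAHA and iterated torus knots}, arXiv:1408.4348.

\bibitem{CDO} N.~K.~Chidambaram, M.~Do{\l}\k{e}ga, K.~Osuga, \emph{$\mathfrak b$-Hurwitz numbers from refined topological recursion}, arXiv:2412.17502.

\bibitem{DKPSS} P.~Dunin-Barkowski, M.~Kazarian, A.~Popolitov, S.~Shadrin, A.~Sleptsov, \emph{Topological recursion for the extended Ooguri-Vafa partition function of colored HOMFLY-PT polynomials of torus knots}, arXiv:2010.11021.

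\bibitem{DMMSS} P.~Dunin-Barkowski, A.~Mironov, A.~Morozov, A.~Sleptsov, A.~Smirnov, \emph{Superpolynomials for toric knots from evolution induced by cut-and-join operators}, arXiv:1106.4305.

\bibitem{DPSS} P.~Dunin-Barkowski, A.~Popolitov, S.~Shadrin, A.~Sleptsov, \emph{Combinatorial structure of colored HOMFLY-PT polynomials for torus knots}, arXiv:1712.08614.

\bibitem{EO} B.~Eynard, N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007).

\bibitem{GN} E.~Gorsky, A.~Negu\c{t}, \emph{Refined knot invariants and Hilbert schemes}, arXiv:1304.3328.

\bibitem{HS} A.~Hock, S.~Shadrin, \emph{Augmentation curve for torus knots}, arXiv:2610.21585.

\bibitem{KO} O.~Kidwai, K.~Osuga, \emph{Quantum curves from refined topological recursion: the genus 0 case}, arXiv:2204.12431.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

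\bibitem{Mel} A.~Mellit, \emph{Homology of torus knots}, Geom. Topol. 26 (2022).

\bibitem{MMP} A.~Mironov, A.~Morozov, A.~Popolitov, \emph{On Chalykh's approach to eigenfunctions of DIM-induced integrable Hamiltonians}, arXiv:2410.10685.

\bibitem{Osuga} K.~Osuga, \emph{Refined topological recursion revisited: properties and conjectures}, arXiv:2305.02494.

\bibitem{RJ} M.~Rosso, V.~Jones, \emph{On the invariants of torus knots derived from quantum groups}, J. Knot Theory Ramifications 2 (1993).

\bibitem{SV1} O.~Schiffmann, E.~Vasserot, \emph{The elliptic Hall algebra, Cherednik Hecke algebras and Macdonald polynomials}, Compos. Math. 147 (2011).

\bibitem{SV2} O.~Schiffmann, E.~Vasserot, \emph{The elliptic Hall algebra and the $K$-theory of the Hilbert scheme of $\mathbb A^2$}, Duke Math. J. 162 (2013).

\end{thebibliography}

\end{document}
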